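\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Complete multipartite graphs with part size four]{A short proof for the choice number of complete multipartite graphs with part size four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $K_{s*k}$ for the complete multipartite graph having $k$ parts of size $s$, and $\ch(G)$ for the choice number of $G$. Kierstead, Salmon and Wang proved that $\ch(K_{4*k})=\lceil\frac{3k-1}{2}\rceil$. We give a short proof of their theorem for all $k$, using only Hall's Theorem and counting.
\end{abstract}

\maketitle

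\section{Introduction}

A \emph{list assignment} $L$ for a graph $G=(V,E)$ gives each vertex $v$ a set $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring in which each vertex $v$ receives a color from $L(v)$. If $G$ has an $L$-coloring whenever all lists have size $l$, then $G$ is \emph{$l$-choosable}. The least such $l$ is the \emph{choice number} $\ch(G)$.

These notions go back to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}; see \cite{VSN} for a recent survey. One problem raised in \cite{ERT} is to find the choice number of $K_{s*k}$, the complete multipartite graph with $k$ parts of size $s$. Alon \cite{Alon} showed that it has order $k\log s$ for $s,k\ge2$. Exact formulas are known for the smallest part sizes.

\begin{thm}[Erd\H{o}s, Rubin and Taylor \cite{ERT}]
$\ch(K_{2*k})=k$ for every $k\ge1$.
\end{thm}

\begin{thm}[Kierstead \cite{Kie}]\label{three}
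$\ch(K_{3*k})=\lceil\frac{4k-1}{3}\rceil$ for every $k\ge1$.
\end{thm}

Other proofs of Theorem~\ref{three} appear in \cite{KMZ,NWWZ,KSW}. For $s=4$ the lower bound comes from a standard construction (see \cite{NWWZ,KSW}).

\begin{example}\label{lower}
$\ch(K_{4*k})\ge\lfloor\frac{3k}{2}\rfloor$: Divide a set $C$ of $2k-1$ colors into four sets $C_1,\dots,C_4$, each of size at most $\lceil k/2\rceil$. In every part, give the $i$th vertex the list $C\smallsetminus C_i$. All lists have size at least $2k-1-\lceil k/2\rceil=\lfloor 3k/2\rfloor-1$. No color is available on a whole part, so a coloring from these lists would need two colors on each part. Different parts cannot share a color, and there are fewer than $2k$ colors.
\end{example}

The upper bound $\lceil\frac{7k}{4}\rceil$ of Yang \cite{Yang} was lowered to $\lceil\frac{5k-1}{3}\rceil$ by Noel, West, Wu and Zhu \cite{NWWZ}. Then Example~\ref{lower} was shown to be optimal (see also \cite{Wang}).

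\begin{thm}[Kierstead, Salmon and Wang \cite{KSW}]\label{main}
$\ch(K_{4*k})=\lceil\frac{3k-1}{2}\rceil=\lfloor\frac{3k}{2}\rfloor$ for every $k\ge1$.
\end{thm}

The proof in the arXiv version of \cite{KSW} sorts the parts into seven families by a twelve-step procedure, justifies the steps with four lemmas, and checks Hall's condition in nine cases. Much of this work is needed only for odd $k$. Our purpose is to give a short proof of Theorem~\ref{main}.

We keep the framework of \cite{NWWZ,KSW}: merge vertices that are to get the same color, and then apply Hall's Theorem. Our preferences among merges also come from \cite{KSW}, namely triples with many common colors, two complementary pairs with $k$ common colors each, and the better of two complementary pairs. The difference is that we treat the parts one at a time, maintaining a single strengthened form of Hall's condition. The uncrossing argument familiar from matching theory \cite{LP} shows that the constraints imposed by the earlier parts are captured by two sets of colors. What remains is a short calculation with four lists. The parity of $k$ plays a role only in the first part, and we need neither the Small Pot Lemma used in \cite{NWWZ,KSW} nor any earlier result on choosability.

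\section{Set-up}

Put $r=\lfloor k/2\rfloor$ and $l=k+r$. Then
\[
2r\ge k-1,\qquad 2l\ge3k-1,\qquad l<2k\le l+r+1.
\]
By Example~\ref{lower} it suffices to prove that $G=K_{4*k}$ is $l$-choosable. Suppose this fails, with $k$ minimal. Then $k\ge2$. Fix lists $L(v)$ of size $l$ for which $G$ has no $L$-coloring.

Our notation for lists follows \cite{KSW}. For a nonempty subset $I$ of a part $X$, let $L(I)=\bigcap_{v\in I}L(v)$ and $l(I)=|L(I)|$. Let $\mu_i(X)$ be the largest value of $l(I)$ over the $i$-subsets $I$ of $X$. We abbreviate $\{x,y\}$ to $xy$, $\{x,y,z\}$ to $xyz$, $X\smallsetminus\{v\}$ to $X-v$, and $\{1,\dots,n\}$ to $[n]$.

\begin{lem}[as in \cite{KSW}]\label{empty}
$L(X)=\emptyset$ for every part $X$.
\end{lem}

\begin{proof}
If $\alpha\in L(X)$, use $\alpha$ on all of $X$ and remove it from the other lists. These retain at least $l-1\ge\lfloor3(k-1)/2\rfloor$ colors, so the coloring can be completed by the minimality of $k$.
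\end{proof}

In particular, distinct triples of one part have disjoint lists, and so do complementary subsets of one part.

To \emph{split} a part is to partition it into nonempty \emph{blocks}. We describe a splitting by naming the sets that are \emph{merged} into blocks; every other vertex is a block by itself. A block $I$ is \emph{inside} a set $W$ of colors if $L(I)\subseteq W$. A family of blocks \emph{spans} $n$ colors if the union of their lists has size $n$.

Number the parts $X_1,\dots,X_k$ so that $\mu_3(X_1)\ge\dots\ge\mu_3(X_k)$. Give $X_j$ four \emph{slots}:
\[
d_1(j)=j,\quad d_2(j)=k+j,\quad d_3(j)=3k+1-j,\quad
d_4(j)=\begin{cases}4k+1-j&\text{if }\mu_3(X_1)>0,\\ 3k+j&\text{if }\mu_3(X_1)=0.\end{cases}
\]
The slots of $X_j$ are listed in increasing order, and each integer in $[4k]$ is a slot of exactly one part. Splittings of $X_1,\dots,X_j$ are \emph{feasible} if every set $W$ of colors satisfies
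\begin{equation}\label{feas}
\#\{\text{blocks of }X_1,\dots,X_j\text{ inside }W\}\le\#\{\text{slots of }X_1,\dots,X_j\text{ that are at most }|W|\}.
\end{equation}

It is enough to split all $k$ parts feasibly. Indeed, the right side of \eqref{feas} is at most $|W|$, so for every $n$, any $n$ blocks will span at least $n$ colors. By Hall's Theorem \cite{Hall}, we can then choose distinct colors from the lists of the blocks. This gives an $L$-coloring of $G$, a contradiction.

For the rest of this section, let $2\le j\le k$, and suppose $X_1,\dots,X_{j-1}$ have been split feasibly. Put $u=k-j+1$, and define the \emph{surplus} of a set $W$ of colors by
\[
\sigma(W)=|W|-\#\{\text{blocks of }X_1,\dots,X_{j-1}\text{ inside }W\}.
\]
A block inside $W$ or $W'$ is inside $W\cup W'$, and a block inside both is inside $W\cap W'$. Hence
\begin{equation}\label{sub}
\sigma(W\cup W')+\sigma(W\cap W')\le\sigma(W)+\sigma(W').
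\end{equation}
Feasibility says that $\sigma(W)\ge\varphi(|W|)$, where $\varphi(n)$ counts the integers in $[n]$ that are not slots of $X_1,\dots,X_{j-1}$. The first $2u+1$ such integers are
\[
j,\dots,k,\qquad k+j,\dots,2k,\qquad 2k+1.
\]
So $\sigma$ is nonnegative, and
\begin{equation}\label{levels}
\begin{aligned}
|W|\ge j&\ \Rightarrow\ \sigma(W)\ge1,\qquad& |W|\ge k&\ \Rightarrow\ \sigma(W)\ge u,\\
|W|\ge k+j&\ \Rightarrow\ \sigma(W)>u,& |W|>2k&\ \Rightarrow\ \sigma(W)>2u.
\end{aligned}
\end{equation}
Call $W$ \emph{tight} if $\sigma(W)=0$, and \emph{critical} if $|W|>l$ and $\sigma(W)=u$. Let $U$ be the union of all tight sets, and let $Z$ be the union of all critical sets.

\begin{lem}\label{uncross}
$U$ is tight, and $Z$ is empty or critical. Consequently $|U|<j$ and $|Z|<k+j\le 2k$.
\end{lem}

\begin{proof}
The empty set is tight, and by \eqref{sub} a union of two tight sets is tight. Now let $W$ and $W'$ be critical. By \eqref{sub}, $\sigma(W\cup W')\le2u$, so $|W\cup W'|\le2k$ by \eqref{levels}. Therefore
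\[
|W\cap W'|\ge2(l+1)-2k>k,
\]
and both $W\cap W'$ and $W\cup W'$ have surplus at least $u$. By \eqref{sub} again, both have surplus exactly $u$. Thus $W\cup W'$ is critical. The bounds on $|U|$ and $|Z|$ follow from \eqref{levels}.
\end{proof}

\begin{lem}\label{extend}
Feasibility is preserved by any splitting of $X_j$ such that:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item no block is inside $U$;
\item any two blocks span more than $l$ colors, and are not both inside $Z$;
\item for $h\in\{3,4\}$, any $h$ blocks span at least $d_h(j)$ colors.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose exactly $h$ blocks of $X_j$ are inside $W$. Passing from $j-1$ to $j$ adds $h$ to the left side of \eqref{feas}. If $h=0$ or $|W|\ge d_h(j)$, it adds at least $h$ to the right side. By (C), only two possibilities remain.

If $h=1$ and $|W|<j$, then $W$ is not tight, by (A). So $\sigma(W)>0=\varphi(|W|)$. Thus \eqref{feas} was strict for $j-1$, and it still holds for $j$.

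If $h=2$ and $|W|<k+j$, then by (B), $|W|>l$ and $W$ is not critical. So $\sigma(W)>u=\varphi(|W|)$. Again \eqref{feas} was strict for $j-1$. Its right side gains the slot $j\le|W|$, so it still holds for $j$.
\end{proof}

By Lemma~\ref{uncross}, (A) holds for every block whose list has at least $j$ colors, and in particular for single vertices. Likewise, (B) holds for any two blocks that span at least $2k$ colors.

\section{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We split $X_1,\dots,X_k$ in turn, preserving feasibility. Every part $X_i$ will also satisfy:
\begin{enumerate}[label=(\roman*)]
\item any three of its blocks span at least $d_3(i)>2k$ colors;
\item if $\mu_3(X_i)\ge i$, then it has just two blocks, and they span $l+\mu_3(X_i)$ colors.
\end{enumerate}
When only the pair $xy$ of a part $\{x,y,z,w\}$ is merged, inclusion--exclusion and Lemma~\ref{empty} show that the three blocks span
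\begin{equation}\label{ie}
2l+l(xy)-l(zw)-l(xyz)-l(xyw)
\end{equation}
colors.

\medskip\noindent\textbf{Step 1.} \emph{The first part.}
For \eqref{feas} it suffices that any $h$ blocks of $X_1$ span at least $d_h(1)$ colors. If $\mu_3(X_1)>0$, merge a triple with the largest list. The two blocks have nonempty lists and span $l+\mu_3(X_1)\ge k+1$ colors, as required.

Otherwise all triples have empty lists, and the slots of $X_1$ are $1$, $k+1$, $3k$, $3k+1$. Write $X_1=\{x,y,z,w\}$ with $l(xy)=\mu:=\mu_2(X_1)$.
\begin{itemize}
\item If $2\mu<k$, merge nothing. Any $h$ vertices span at least $h\frac{3k-1}{2}-\binom h2\frac{k-1}{2}$ colors. For $h=2,3,4$ this is $\frac{5k-1}{2}$, $3k$, $3k+1$, respectively.
\item If $2\mu>k$ and $l(zw)=\mu$, merge both $xy$ and $zw$. They span $2\mu\ge k+1$ colors.
\item Otherwise $\mu\ge1$, and either $l(zw)<\mu$ or $k=2\mu$ is even. Merge $xy$ only. Since $l(zw)<l$, any two blocks span more than $l$ colors. By \eqref{ie}, all three span $2l+\mu-l(zw)\ge3k$ colors.
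\end{itemize}

\medskip\noindent\textbf{Step 2.} \emph{The later parts.}
Let $2\le j\le k$, and suppose $X_1,\dots,X_{j-1}$ have been split. Put $X=X_j$, and take $u,\sigma,U,Z$ as in Section~2. We find a splitting of $X$ that satisfies (A)--(C); then (i) follows from (C). In each case below we assume that the earlier cases do not apply.

\medskip\noindent\textbf{Case 1:} \emph{Merging some triple of $X$ satisfies \textup{(A)} and \textup{(B)}.}
Among these triples, merge one with the largest list. Condition (C) is vacuous.

\medskip
If $\mu_3(X)\ge j$, then a triple with the largest list qualifies for Case~1, because together with the fourth vertex it spans $l+\mu_3(X)\ge l+j>|Z|$ colors. This gives (ii). From now on Case~1 fails, so $\mu_3(X)<j$, and every $v\in X$ satisfies
\begin{equation}\label{blocked}
L(X-v)\subseteq U,\qquad\text{or}\qquad L(v)\subseteq Z\ \text{ and }\ L(X-v)\subseteq Z\smallsetminus L(v).
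\end{equation}
Hence the list of every triple of $X$ lies in
\[
B:=U\cup\bigcup\{Z\smallsetminus L(v):v\in X,\ L(v)\subseteq Z\}.
\]
Since $j-1\le2r$, we also have
\begin{equation}\label{small}
L(v)\subseteq Z\ \Rightarrow\ |Z\smallsetminus L(v)|\le(k+j-1)-l=j-1-r\le\tfrac12(j-1).
\end{equation}

\begin{claim}\label{cl}
(a) If $Z\ne\emptyset$, then $\mu_3(X)\le r$.

(b) Distinct triples $T,T'\subseteq X$ satisfy $l(T)+l(T')\le j-1$.

(c) If $\mu_2(X)<k$, then $|B|\le\frac32(j-1)$.
\end{claim}

\begin{proof}
(a) As $Z$ is critical, $l<|Z|<k+j$, and so $j>r+1$. Suppose $\mu_3(X)\ge r+1$. By the ordering of the parts and (ii), each of $X_1,\dots,X_{r+1}$ has just two blocks, spanning at least $l+r+1\ge2k$ colors. So each of these parts has at most one block inside $Z$. By (i), the other earlier parts have at most two each. This gives the contradiction
\[
|Z|\le u+2(j-1)-(r+1)=k+j-r-2\le2k-r-2<l.
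\]

(b) The two lists are disjoint, so we are done if both lie in $U$. Otherwise, by \eqref{blocked} and \eqref{small}, $Z\ne\emptyset$ and one list has size at most $j-1-r$. By (a), the other has size at most $r$.

(c) Any two vertices of $X$ span at least $2l-(k-1)\ge2k$ colors, so at most one is inside $Z$. Now use $|U|\le j-1$ and \eqref{small}.
\end{proof}

\noindent\textbf{Case 2:} \emph{$X=\{x,y,z,w\}$ with $l(xy),l(zw)\ge k$.}
Merge both pairs. Their lists have at least $j$ colors each and are disjoint, so they span at least $2k$ colors. Thus (A) and (B) hold, and (C) is vacuous.

\medskip\noindent\textbf{Case 3:} \emph{$\mu_2(X)\ge j$.}
Write $X=\{x,y,z,w\}$ with $l(xy)=\mu_2(X)$, and subject to this with $t:=l(xyz)+l(xyw)$ minimum. Merge $xy$. Then (A) holds.

As Case~2 fails, $l(zw)<k$, so $z$ and $w$ span at least $2k$ colors. For $v\in\{z,w\}$, the blocks $xy$ and $v$ span at least $l+j-\mu_3(X)>l$ colors. If $Z\ne\emptyset$, then by Claim~\ref{cl}(a) they span at least $l+j-r=k+j>|Z|$ colors. So (B) holds.

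By \eqref{ie}, the three blocks span at least $3k-1+l(xy)-l(zw)-t$ colors. If $l(xy)>l(zw)$, this is at least $3k+1-j$ by Claim~\ref{cl}(b). Otherwise $\mu_2(X)=l(zw)<k$. The four triples have disjoint lists contained in $B$, so the choice of $xy$ and Claim~\ref{cl}(c) give
\[
t\le\tfrac12|B|\le\tfrac34(j-1)<j-1.
\]
Thus $t\le j-2$, and again the three blocks span at least $3k+1-j$ colors. So (C) holds.

\medskip
In the last two cases $\mu_2(X)<j$. Hence Claim~\ref{cl}(c) applies, and
\begin{equation}\label{two}
\text{any two vertices of $X$ span at least $2l-(j-1)\ge3k-j\ge2k$ colors.}
\end{equation}

\noindent\textbf{Case 4:} \emph{$X=\{x,y,z,w\}$, and some color $\alpha\in L(xy)$ is not in $B$.}
Merge $xy$. Since $\alpha\notin U$, (A) holds. The lists of triples lie in $B$, so $\alpha\notin L(z)\cup L(w)$. By \eqref{two}, the three blocks span at least $3k-j+1$ colors, which is (C). Also by \eqref{two}, $z$ and $w$ satisfy (B). For $v\in\{z,w\}$, the blocks $xy$ and $v$ span more than $l$ colors. They are not both inside $Z$, since otherwise $\alpha\in Z\smallsetminus L(v)\subseteq B$. So (B) holds.

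\medskip\noindent\textbf{Case 5:} \emph{Every color that occurs in two lists of $X$ is in $B$.}
Merge nothing. Then (A) holds, and (B) follows from \eqref{two}. Since $|B|\le\frac32(k-1)<l$, each vertex of $X$ has a color that is in no other list of $X$. So by \eqref{two}, any three vertices span at least $3k-j+1$ colors. By Lemma~\ref{empty}, each color of $B$ is in at most three lists of $X$, so the four vertices span at least
\[
4l-2|B|\ge6k-2-3(j-1)\ge4k+1-j
\]
colors. If $\mu_3(X_1)=0$, each color of $B$ is in at most two lists of $X$, and the four vertices span at least $4l-|B|\ge\frac{9k-1}{2}\ge3k+j$ colors. Either way they span at least $d_4(j)$ colors, so (C) holds.

\medskip
By Lemma~\ref{extend}, all $k$ parts can be split feasibly. As shown in Section~2, this yields an $L$-coloring of $G$, contrary to the choice of $L$.
\end{proof}

\end{document}
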